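# Convection thresholds of binary mixtures in strong through-flow: persistence of the Soret effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the onset of transverse convection rolls in a binary fluid layer heated from below when the Péclet number $Pe$ of an imposed Poiseuille flow is large. For rigid, impermeable plates we prove that the linear field equations reduce to a dispersion relation in which temperature and concentration enter through explicit ratios of Gamma functions. At small Reynolds number, for Lewis numbers $L\le0.01$ and separation ratios $-1.4\le\psi\le L^{1/4}/2$, the threshold is asymptotically $Ra_c=66.5\,Pe^{3/4}/(1+0.639\,\psi)$, with an error of at most $3L|\psi|$ in the denominator. The critical wave number tends to $3.52$. The threshold of a mixture therefore does not approach that of the pure fluid, as had been inferred from numerical results at $Pe\le10$. For small $L$ and $\psi\gg L^{1/4}$ the ratio of the two thresholds is of order $L^{1/4}/\psi$ at every Reynolds number below the onset of shear instability. We also find the exact range of $\psi$ in which a second neutral wave, faster than the flow, survives in the limit.

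## I. INTRODUCTION

Shear changes the conditions under which a heated fluid layer begins to convect. In a binary mixture it acts on two buoyant fields, temperature and concentration, which diffuse at very different rates and are coupled by the Soret effect. Here we ask what remains of this coupling when an imposed Poiseuille flow becomes strong.

The pure fluid has been studied since the work of Gage and Reid [1]. At Prandtl number $\sigma=1$ its threshold for transverse rolls was observed numerically to grow like $Re^{4/3}$ at large Reynolds number $Re$ [2]. For mixtures there are variational [3], small-$Re$ [4], and numerical [5–7] investigations. Jung, Lücke, and Büchel [5] solved the linear equations with realistic boundary conditions for $\sigma=10$, Lewis number $L=0.01$, and $Re\le1$. They showed that the flow splits the Hopf threshold into an upstream and a downstream branch. They also concluded that a strong flow eliminates the Soret coupling, so that for every separation ratio $\psi$ the lowest threshold tends to that of the pure fluid. Later computations cover nonlinear states [6], wider parameter ranges, and three-dimensional perturbations [7]. We know of no analytical determination of the threshold at large Péclet number $Pe=\sigma Re$ and bounded $Re$, either for mixtures or for pure fluids.

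In this work we solve that limit. The perturbations of temperature and concentration contract into a thin layer at the velocity maximum, and this layer drives the rolls like a sheet of buoyancy. We prove that the resulting dispersion relation governs the full problem, with all wave numbers and frequencies taken into account. It gives a threshold proportional to $Pe^{3/4}$ whose prefactor depends on $\psi$. The elimination of the Soret effect proposed in Ref. [5] thus fails in the limit, and we obtain the law that replaces it. All numbers below are evaluations of closed formulas.

Section II specifies the system and the limit. In Sec. III we derive and justify the dispersion relation, and in Sec. IV we extract thresholds, wave numbers, and frequencies from it. Section V summarizes the results. Appendix A contains the uniform estimates, and Appendix B the properties of the special function that we need.

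## II. SYSTEM

### A. Equations

We use the Oberbeck–Boussinesq model and the units of Ref. [5], but measure $z$ from the midplane. The through-flow is
$$U(z)=Pe\,(\tfrac32-6z^2),\qquad |z|\le\tfrac12 .$$
Perturbations $w,\theta,c$ of vertical velocity, temperature, and concentration that vary as $e^{ikx+st}$, with $k>0$, obey
$$\sigma\Delta^2w-(s+ikU)\Delta w+ikU''w=\sigma k^2(\theta+c),\tag{2.1a}$$
$$(s+ikU-\Delta)\theta=Ra\,w,\tag{2.1b}$$
$$(s+ikU)c-L\Delta(c-\psi\theta)=\psi Ra\,w.\tag{2.1c}$$
Here $\Delta=\partial_z^2-k^2$, $Ra$ is the Rayleigh number, and $0<L<1$. The plates are rigid, conducting, and impermeable:
$$w=w'=\theta=(c-\psi\theta)'=0\quad\text{at }z=\pm\tfrac12 .\tag{2.2}$$

The threshold $Ra_c(\psi)$ is the infimum of all $Ra>0$ for which (2.1) and (2.2) have a nontrivial solution with some $k>0$ and $\Re s\ge0$. As in Ref. [5], the wave vector is parallel to the flow. Oblique rolls follow from the Squire transformation, and longitudinal rolls do not feel the flow.

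### B. Limit of strong through-flow

The unheated flow has undamped Orr–Sommerfeld modes beyond a critical Reynolds number $Re_{TS}$. Numerically $Re_{TS}\simeq7696$ in these units [8], and Appendix A2 shows $Re_{TS}>3$. A convective threshold can therefore not be followed to $Re=\infty$ at fixed $\sigma$.

The flow enters the two scalar equations only through $Pe$. We accordingly study
$$Pe\to\infty,\qquad 0\le Re\le Re_0<Re_{TS},\tag{2.3}$$
at fixed $L$ and $\psi$. The value $Re=0$ stands for $\sigma=\infty$.

## III. CONVECTIVE PERTURBATIONS AT LARGE PÉCLET NUMBER

### A. Center layer

Advection and thermal diffusion balance within a distance $\epsilon$ of the midplane. We introduce
$$\epsilon=(6kPe)^{-1/4},\quad \xi=\frac z\epsilon,\quad \Lambda=\epsilon^2\left(s+\tfrac32ikPe\right),\quad R=\frac{Ra}{(6Pe)^{3/4}} .\tag{3.1}$$
Then $\Re\Lambda$ has the sign of $\Re s$, and $Ra\,\epsilon^3=Rk^{-3/4}$. A neutral wave, $\Lambda=i\Omega$, has the phase velocity
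$$v=\tfrac32Pe-\Omega\,(6Pe/k)^{1/2}.\tag{3.2}$$
We call it *slow* if $\Omega>0$ and *fast* if $\Omega<0$. A fast wave outruns the flow at every height.

With $(\theta,c)=Ra\,\epsilon^2(\vartheta,\eta)$ and $\delta=\epsilon^2k^2$, Eqs. (2.1) become, without approximation,
$$\mathcal O_\mu w\equiv\Delta^2w-(\mu-6ikRe\,z^2)\Delta w-12ikRe\,w=k^2(\theta+c),\tag{3.3a}$$
$$(\Lambda-i\xi^2-\partial_\xi^2+\delta)\vartheta=w,\tag{3.3b}$$
$$(\Lambda-i\xi^2)\eta-L(\partial_\xi^2-\delta)(\eta-\psi\vartheta)=\psi w,\tag{3.3c}$$
where $\mu=\Lambda\,Re\,(6k/Pe)^{1/2}$.

### B. Response functions

#### 1. Temperature and concentration

Consider (3.3b) and (3.3c) on the whole $\xi$ axis with $w=1$ and $\delta=0$. Appendix A1 shows that for $\Re\Lambda\ge0$ they have a unique finite-energy solution $(\Theta,H)$, and that it is integrable. The function
$$\Theta_L(\xi;\Lambda)=L^{-1/2}\,\Theta(L^{-1/4}\xi;\Lambda/\sqrt L)$$
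solves the temperature equation with diffusivity $L$. Substitution shows that $H=\psi(\Theta_L-L\Theta)/(1-L)$.

To evaluate $\Phi(\Lambda)=\int\Theta\,d\xi$, replace $-i\xi^2$ by $\nu^2\xi^2$ and first take $\nu,\Lambda>0$. The even normalized Hermite functions have eigenvalues $\nu(4n+1)$. Their squared integrals are $2(\pi/\nu)^{1/2}c_n$, with $c_n=4^{-n}\binom{2n}{n}$. The eigenfunction expansion is summed by
$$\sum_{n\ge0}\frac{c_n}{n+a}=\int_0^1\frac{u^{a-1}\,du}{\sqrt{1-u}}=\frac{\sqrt\pi\,\Gamma(a)}{\Gamma(a+1/2)} .$$
For $\Re\nu>0$ the quadratic form of the problem is coercive after multiplication by $e^{-i\arg\nu}$, so the result is analytic in $\nu$. Continuing to $\nu=e^{-i\pi/4}$, and then in $\Lambda$, gives
$$\Phi(\Lambda)=2\sqrt\pi\,e^{3\pi i/8}\sum_{n\ge0}\frac{c_n}{4n+1+\zeta}=\frac\pi2e^{3\pi i/8}\,\frac{\Gamma\big(\frac{1+\zeta}4\big)}{\Gamma\big(\frac{3+\zeta}4\big)},\qquad \zeta=e^{i\pi/4}\Lambda .\tag{3.4}$$

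The total buoyancy $F=\int(\Theta+H)\,d\xi$ is
$$F(\Lambda)=\Phi(\Lambda)+\psi\,\frac{\Phi_L(\Lambda)-L\Phi(\Lambda)}{1-L},\qquad \Phi_L(\Lambda)=L^{-1/4}\Phi(\Lambda/\sqrt L).\tag{3.5}$$
By Stirling's formula, $\Phi$ and $F$ are bounded in $\Re\Lambda\ge0$ and vanish at infinity there.

#### 2. Velocity

Let $g$ be the solution of $\mathcal O_0g=\delta_{\rm Dirac}(z)$ with $g=g'=0$ at the plates, and put $G(k,Re)=k^2g(0)$.

For $Re=0$, $g$ is a combination of $\sinh y-y\cosh y$ and $y\sinh y$, where $y=k(\frac12-|z|)$. Imposing $g'(0)=0$ and a unit jump of $g'''$ gives
$$G(k,0)=\frac{\cosh k-1-k^2/2}{4k(\sinh k+k)} .\tag{3.6}$$

### C. Limiting eigenvalue problem

A velocity $w(0)$ at the midplane creates a buoyancy sheet of strength $Ra\,\epsilon^3F\,w(0)$. The sheet produces a midplane velocity equal to $G$ times that strength. This suggests the dispersion relation
$$R\,k^{-3/4}\,G(k,Re)\,F(\Lambda)=1 .\tag{3.7}$$
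Let $R_-(Re)$ be the infimum of the $R>0$ for which (3.7) has a root with $k>0$ and $\Re\Lambda\ge0$. Define $R_+(Re)$ in the same way with $\Re\Lambda>0$. An empty infimum is $+\infty$.

**Theorem 1.** *Let $0<L<1$ and let $\psi$ be real. If $Pe\to\infty$ and $Re\to Re_\infty\in[0,Re_{TS})$, then*
$$R_-(Re_\infty)\le\liminf\frac{Ra_c}{(6Pe)^{3/4}}\le\limsup\frac{Ra_c}{(6Pe)^{3/4}}\le R_+(Re_\infty).\tag{3.8}$$
*Along any sequence of modes with $\Re s\ge0$ and bounded $R$, the parameters $(R,k,\Lambda)$ stay in a compact set with $k>0$, and every limit point solves (3.7).*

The proof reduces the problem to a rank-one operator, as in the theory of weakly bound states in one dimension [9].

#### 1. Estimates

Appendix A provides a number $\epsilon_0>0$ and the following statements for $Pe\ge1$, $Re\le Re_0$, and $\Re s\ge0$. The constants depend only on $L$, $\psi$, and $Re_0$.

**(a)** For $\epsilon\le\epsilon_0$ the scalar equations determine $\theta$ and $c$ uniquely from $w$, and
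$$\|\theta+c\|_{L^1}\le C\,Ra\,\epsilon^3N(\Lambda)\|w\|_\infty .$$
The function $N$ is bounded and vanishes as $|\Lambda|\to\infty$.

**(b)** The operator $\mathcal O_\mu$ is invertible, and $\|\mathcal O_\mu^{-1}f\|_\infty\le C(1+k)^{-3}\|f\|_{L^1}$. The same holds for finite measures $f$. This constant depends only on $Re_0$.

**(c)** For $\epsilon\ge\epsilon_0$ a nontrivial solution requires $Ra\ge Pe^2/C$.

**(d)** Define an operator on $H_0^2(-\frac12,\frac12)$ by
$$Kw=k^2\,\mathcal O_\mu^{-1}\,\frac{\theta+c}{Ra\,\epsilon^3}.$$
It is analytic in $\Lambda$ for $\Re\Lambda>0$. Uniformly for $(k,\Lambda)$ in compact sets with $k>0$, it differs in norm by $O(Pe^{-1/8})$ from the rank-one operator
$$K_\infty w=k^2F(\Lambda)\,w(0)\,g .$$

For $\epsilon\le\epsilon_0$ the full problem is equivalent to $w=Rk^{-3/4}Kw$.

#### 2. Lower bound

Take a sequence of modes with $\Re s\ge0$ and bounded $R$. By (c), eventually $\epsilon<\epsilon_0$. Then (a) and (b) give
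$$1\le C\,R\,k^{5/4}(1+k)^{-3}N(\Lambda).$$
Thus $R$ stays away from $0$, $k$ stays away from $0$ and $\infty$, and $\Lambda$ stays bounded.

At a limit point, (d) implies that $1$ is in the spectrum of $Rk^{-3/4}K_\infty$. The only possible nonzero spectral value of $K_\infty$ is $GF$, so (3.7) holds. This proves the last assertion of the theorem and the first inequality in (3.8).

#### 3. Upper bound

Let $(R,k,\Lambda_0)$ solve (3.7) at $Re_\infty$ with $\Re\Lambda_0>0$. Put $\tau=Rk^{-3/4}$ and $E=K-K_\infty$. For large $Pe$ and $\Lambda$ in a small disk about $\Lambda_0$, the equation $w=\tau Kw$ has a nontrivial solution exactly when
$$\tau k^2F(\Lambda)\,\big[(1-\tau E)^{-1}g\big](0)=1 .$$
The left side is analytic and converges uniformly to the nonconstant function $\tau GF(\Lambda)$. By Hurwitz's theorem the equation has a root in the disk. The full problem is therefore unstable at this $R$, which completes the proof. ∎

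#### 4. Equality of the bounds

Suppose that $R_-$ is attained at $\Lambda=i\Omega$, and that the phase of $GF$ changes sign at this point of the imaginary axis. By continuity the phase also changes sign nearby on each line $\Re\Lambda=\gamma$ with small $\gamma>0$. The corresponding values of $R$ tend to $R_-$. Hence $R_+=R_-$, and (3.8) is a limit.

## IV. STABILITY AND BIFURCATION PROPERTIES

### A. Notation

In Secs. IV B–D we take $Re_\infty=0$, so that $G>0$. Equation (3.7) then requires $F>0$, and
$$R_-=\frac1{F_{\max}}\,\min_{k>0}\frac{k^{3/4}}{G(k,0)},\tag{4.1}$$
where $F_{\max}$ is the largest positive value of $F$ in $\Re\Lambda\ge0$. By the open mapping theorem, this value is attained only on the imaginary axis.

For $\Omega>0$ we write
$$\Phi(i\Omega)=\pi\Omega^{-1/2}h(\Omega),\qquad\varphi(\Omega)=\arg h(\Omega).$$
The labels (i)–(vii) refer to the properties proved in Appendix B. We also use
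$$F=a(\Phi+p\Phi_L),\qquad a=\frac{1-L-L\psi}{1-L},\qquad p=\frac\psi{1-L-L\psi}.$$

### B. Pure fluid

The derivative of $k^{3/4}/G(k,0)$ has the sign of
$$\tfrac74(\sinh k+k)(\cosh k-1-\tfrac12k^2)-\tfrac12k^3(\cosh k-1).$$
The Taylor series of this odd function begins with negative terms in $k^5$ and $k^7$. For $n\ge3$, the coefficient of $k^{2n+3}$, multiplied by $(2n)!$, is at least
$$\frac74\left[\frac{2n}{4!}+\frac{2n(2n-1)(2n-2)}{6!}\right]-\frac12>0 .$$
The coefficients change sign once, so there is exactly one positive zero. The minimum in (4.1) is therefore unique. It lies at $k_*=3.52$ and has the value $76.0$.

By (i), (ii), (iv), and (vii), $\Phi$ is real at exactly one point of the imaginary axis, and its phase changes sign there. This point and the value of $\Phi$ are
$$\Omega_*=1.258,\qquad\Phi_*=\Phi(i\Omega_*)=4.38 .$$
Theorem 1 and Sec. III C 4 now give
$$\frac{Ra_c(0)}{Pe^{3/4}}\to A=\frac{6^{3/4}k_*^{3/4}}{G(k_*,0)\,\Phi_*}=66.5 .\tag{4.2}$$
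The critical phase velocity is $\frac32Pe-1.64\,Pe^{1/2}+o(Pe^{1/2})$.

### C. Fate of the fast wave

Let $0<L<1$ and $\psi<0$. For $\Omega>0$, the value $F(-i\Omega)$ is real exactly when
$$|p|=\varrho(\Omega)\equiv\frac{\Im\Phi(-i\Omega)}{\Im\Phi_L(-i\Omega)} .$$
By (vii), $\Im\Phi(-i\Omega)$ decreases while $\Omega^{1/2}\Im\Phi(-i\Omega)$ increases. These two facts give $L^{1/4}<\varrho<1$. The bounds are approached as $\Omega\to0$ and $\Omega\to\infty$, respectively.

At a root, with $\beta$ defined in (B3),
$$F=a\,\Im\Phi(-i\Omega)\,\big[\tan\beta(\Omega)-\tan\beta(\Omega/\sqrt L)\big]>0 .$$
Thus, for negative $\psi$, the limiting problem has a neutral fast wave if and only if
$$-1<\psi<-\frac{L^{1/4}(1-L)}{1-L^{5/4}} .\tag{4.3}$$
For $L=0.01$ the upper limit is $-0.314$.

Since $F(0)$ is never positive, Theorem 1 shows that at all other negative $\psi$ a neutral fast wave of the full problem needs $Ra/Pe^{3/4}\to\infty$. The slow and fast waves are the natural counterparts of the upstream and downstream waves of Ref. [5], although we do not follow those branches through intermediate $Pe$.

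### D. Thresholds at negative and weakly positive $\psi$

**Theorem 2.** *Let $0<L\le0.01$ and $-1.4\le\psi\le L^{1/4}/2$. As $Pe\to\infty$ and $Re\to0$, at arbitrary relative rates,*
$$\frac{Ra_c(\psi)}{Pe^{3/4}}\to\frac{A}{1+b\psi+e_\psi},\qquad b=\frac\pi{\Omega_*^{1/2}\Phi_*}=0.639,\qquad|e_\psi|\le3L|\psi| .\tag{4.4}$$
*Modes with $\Re s\ge0$ and $Ra/Ra_c\to1$ satisfy $k\to k_*$ and $\Lambda\to i\Omega_\psi$, where $|\Omega_\psi-\Omega_*|\le L|\psi|$.*

To prove this we locate the positive values of $F$ on the imaginary axis. In the stated range $a>0$ and $|p|\le1.02|\psi|<1.43$. For $\Omega>0$, the value $F(i\Omega)$ is real exactly when
$$\sin\varphi(\Omega)=-p\,\frac{\Im h(\Omega/\sqrt L)}{|h(\Omega)|}.\tag{4.5}$$

#### 1. The critical root

Consider $1\le\Omega\le\sqrt2$, where $\Omega/\sqrt L\ge10$. By (iii) and (v), the right side of (4.5) has modulus at most $0.225L|\psi|<0.004$, and its derivative has modulus below $0.02$. By (i) and (ii), the left side falls from above $0.19$ to below $-0.07$, with slope at most $-0.25$.

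There is thus exactly one root $\Omega_\psi$ in this interval, and it is simple. Since $\varphi'\le-0.26$,
$$|\Omega_\psi-\Omega_*|\le0.87L|\psi| .$$

At this root (3.5) reads
$$F=|\Phi(i\Omega_\psi)|\cos\varphi(\Omega_\psi)+\psi\pi\Omega_\psi^{-1/2}(1+\Re d),$$
$$d=\frac{h(\Omega_\psi/\sqrt L)-1-L[h(\Omega_\psi)-1]}{1-L}.$$
Properties (ii) and (iii) give $|h(\Omega_\psi)-1|\le0.61$, and (v) then gives $|d|\le0.8L$. By (iii), the first term of $F$ differs from $\Phi_*$ by at most $1.5L|\psi|\Phi_*$. The second differs from $b\psi\Phi_*$ by at most $0.9L|\psi|\Phi_*$. Hence
$$F(i\Omega_\psi)=\Phi_*(1+b\psi+e_\psi)>0,\qquad|e_\psi|\le3L|\psi| .\tag{4.6}$$

#### 2. Other waves with $\Omega\ge0$

For $\Omega\ge\sqrt2$, properties (iv) and (v) give
$$\Im h(\Omega)+p\,\Im h(\Omega/\sqrt L)\le\frac{-0.01+0.004}{\Omega^2}<0,$$
so there is no root.

For $0\le\Omega\le1$ and $\psi\ge0$, property (vi) gives
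$$\Im F/a\ge0.9-1.35\,pL^{-1/4}\ge0.9-1.35\times0.51>0 .$$

For $0\le\Omega\le1$ and $\psi<0$, a root needs $\Im\Phi_L>0$, that is, $\Omega/\sqrt L<\Omega_*$. Because $\varphi$ decreases,
$$F=a\,\Im\Phi(i\Omega)\,\big[\cot\varphi(\Omega)-\cot\varphi(\Omega/\sqrt L)\big]\le0 .$$
Such a root does not contribute to $F_{\max}$.

#### 3. Fast waves

For $\psi\ge0$ we have $\Im F(-i\Omega)>0$. By Sec. IV C, only $-1<\psi<0$ remains. There $a<1.011$, and (ii) and (vii) give
$$\Re F(-i\Omega)\le a\,\Re\Phi(-i\Omega)\le a\,\Re\Phi(0)<1.80 .$$
If $\psi\ge-0.8$, the value (4.6) exceeds $2$ and is therefore larger.

If $-1<\psi<-0.8$, then $|p|>0.8$ and (4.6) exceeds $1.4$. For $\Omega\le0.2$, property (vii) together with (B2) and (B4) gives
$$\varrho(\Omega)\le\frac{\Im\Phi(0)}{\Im\Phi_L(-0.2i)}\le\frac{4.30}{\pi(0.2)^{-1/2}e^{-1/16}\cos(1/16)}<0.66 .$$
A root must thus have $\Omega>0.2$, and there $F\le a\,\Re\Phi(-0.2i)<1.25$.

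Therefore $F_{\max}$ is given by (4.6). It is attained at a single point, where the phase changes sign. Theorem 1, Sec. III C 4, and (4.1) yield Theorem 2. ∎

#### 4. Consequences

The ratio $Ra_c(\psi)/Ra_c(0)$ tends to $(1+b\psi+e_\psi)^{-1}$. This differs from $1$ for every $\psi\ne0$ in the stated range. For $L=0.01$ and $\psi=-0.25$, values used in Ref. [5], it lies between $1.17$ and $1.21$.

The limit is a joint one. For each tolerance there are $Re_1$ and $Pe_1$ such that the ratio is within that tolerance of its limit whenever $Pe_1/\sigma\le Re\le Re_1$. At fixed large $\sigma$ the ratio thus has a plateau as a function of $Re$.

The origin of $b$ is a resonance. The slow wave moves with the fluid at the two levels $\xi=\pm\sqrt\Omega$. The concentration response at these levels has the integral $\psi\pi/\sqrt\Omega$, which does not depend on $L$ as $L\to0$. The shear removes the amplification by slow solute diffusion, but it leaves the solutal buoyancy of the same order as the thermal one.

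Theorem 2 includes $-1.4\le\psi<-1$, where the total density stratification is statically stable. Related destabilizations of two-component fluids by shear were found by Radko [10].

### E. Thresholds at larger positive $\psi$ and finite $Re$

**Theorem 3.** *Fix $Re_0<Re_{TS}$. There is a constant $C_0$, depending only on $Re_0$, with the following property. If $L\le1/C_0$ and $\psi\ge C_0L^{1/4}$, then for all sufficiently large $Pe$ and all $Re\le Re_0$,*
$$\frac1{C_0}\le\frac{Ra_c(0)}{Pe^{3/4}}\le C_0,\qquad\frac{L^{1/4}}{C_0\,\psi}\le\frac{Ra_c(\psi)}{Ra_c(0)}\le\frac{C_0L^{1/4}}\psi .\tag{4.7}$$

For the proof put $\widetilde F(\Lambda)=L^{1/4}\psi^{-1}F(\sqrt L\Lambda)$. For small $L$, Eq. (3.5) gives
$$|\widetilde F-\Phi|\le C(L+L^{1/4}/\psi)\qquad(\Re\Lambda\ge0).$$
By (b), $k^{-3/4}G$ is bounded. Hence $R_-\ge1/C$ for the pure fluid and $R_-\ge L^{1/4}/(C\psi)$ for the mixture.

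By Secs. III C 4 and IV B, there is a $\Lambda_1$ with $\Re\Lambda_1>0$ and $\Phi(\Lambda_1)>0$. Rouché's theorem provides a fixed disk about $\Phi(\Lambda_1)$ whose points are all taken by both $\Phi$ and $\widetilde F$ in $\Re\Lambda>0$, once $L+L^{1/4}/\psi$ is small.

As $k\to0$ we have $\mathcal O_0\to\partial_z^4$, so $G/k^2\to1/192$ uniformly in $Re\le Re_0$. Fix $k$ so small that the ray through $1/G$ meets the disk for all these $Re$. Then $R_+\le C$ for the pure fluid and $R_+\le CL^{1/4}/\psi$ for the mixture. Applying Theorem 1 to convergent sequences of Reynolds numbers gives (4.7). ∎

In particular, fix any $\psi>0$, take $L$ small, and then fix a large $\sigma$. The threshold of the mixture stays below half that of the pure fluid for all $Re$ between $Pe_1/\sigma$ and $Re_0$, with $Pe_1$ independent of $\sigma$. Here $Re_0$ can be chosen in advance as close to $Re_{TS}$ as desired.

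## V. CONCLUSION

We have reduced the linear stability problem of a heated binary mixture in strong Poiseuille flow to the dispersion relation (3.7), and we have proved that this relation controls the threshold. The threshold grows like $Pe^{3/4}$. At small $Re$ its prefactor, wave number, and frequency are explicit.

The Soret effect persists in the limit. It multiplies the threshold by about $(1+0.639\psi)^{-1}$ for negative and weakly positive $\psi$, and by a factor of order $L^{1/4}/\psi$ for $\psi\gg L^{1/4}$. At negative $\psi$ the slow wave sets the threshold throughout the range of Theorem 2. A neutral fast wave exists on the same scale only in the interval (4.3).

These statements are asymptotic, and we have not determined how large $Pe$ must be for a prescribed accuracy. They do not conflict with the curves computed in Ref. [5] for $Pe\le10$, where $\epsilon\gtrsim0.27$ and the center layer fills the gap. They correct the extrapolation of those curves to strong flow. The regime of large $Re$ at moderate $\sigma$, in which the $Re^{4/3}$ law was observed [2], is not covered.

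## APPENDIX A: UNIFORM ESTIMATES

Throughout, $\|\cdot\|$ is the $L^2$ norm. Weak solutions of the ordinary differential equations below are classical.

### 1. Scalar fields

We use a smoothed sign of the advective term as a multiplier, a device known from resolvent estimates for shear flows [11].

Let $J=(-\ell,\ell)$, with $\ell=1/(2\epsilon)$ or $\ell=\infty$, and let $\Re\Lambda\ge0$ and $\delta\ge0$. With $m=1+|\Lambda-i\xi^2|$ define
$$\|u\|_X^2=\int_J|u'|^2+(\delta+m)|u|^2,\qquad B_D(u,v)=\int_JDu'\bar v'+(D\delta+\Lambda-i\xi^2)u\bar v,$$
where $0<D\le1$. Let $X_0\subset X$ consist of the functions that vanish at the ends of $J$.

We claim that, for $\ell$ above an absolute constant $\ell_0$, the problem $B_D(u,\cdot)=f$ is uniquely solvable in $X$ and in $X_0$, with
$$\|u\|_X\le C_D\|f\|_{X^*}.\tag{A1}$$

Put
$$\Omega=\Im\Lambda,\quad W=\Omega-\xi^2,\quad\rho=(1+|\Omega|)^{1/3},\quad\chi=\frac W{\rho+|W|}.$$
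Then $|\chi|\le1$ and $\chi W\ge|W|-\rho$. Since $\xi^2\le\rho^2(\rho+|W|)$, we also have $|\chi'|\le2\rho^{1/2}$. Consequently
$$\Im B_D(u,\chi u)\ge\int|W||u|^2-2\rho\|u\|^2-\|u'\|^2 .\tag{A2}$$

The set $\{|W|\le8\rho\}$ has measure at most $C_1\rho^{-1/2}$. Indeed, for $|\Omega|\ge16\rho$ its measure is at most $32\rho|\Omega|^{-1/2}$, and otherwise $\rho$ is bounded. Splitting $J$ at this set gives
$$\rho\|u\|^2\le\tfrac18\int|W||u|^2+C_1\rho^{1/2}\|u\|_\infty^2 .$$
We insert $\|u\|_\infty^2\le\|u\|^2/(2\ell)+2\|u\|\|u'\|$ and take $\ell_0=2C_1$. This yields
$$\rho\|u\|^2\le\tfrac14\int|W||u|^2+8C_1^2\|u'\|^2 .\tag{A3}$$

Moreover, $\Re B_D(u,u)=D\|u'\|^2+(D\delta+\Re\Lambda)\|u\|^2$. Together with (A2) and (A3), this shows that for a large constant $M=M(D)$,
$$\Re B_D\big(u,(M+i\chi)u\big)\ge\|u\|_X^2/C_D .$$
By (A3), multiplication by $M+i\chi$ is a uniformly bounded isomorphism of $X$ and of $X_0$. The Lax–Milgram lemma proves (A1). We set $\epsilon_0=1/(2\ell_0)$.

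With the boundary conditions (2.2), the weak form of (3.3b) and (3.3c) is
$$\begin{aligned}B_1(\vartheta,v)&=\int w\bar v&&(v\in X_0),\\ B_L(\eta,v)&=\psi\int w\bar v+L\psi\int(\vartheta'\bar v'+\delta\vartheta\bar v)&&(v\in X),\end{aligned}\tag{A4}$$
where $\vartheta\in X_0$ and $\eta\in X$. Impermeability is the natural boundary condition of the second equation.

Now define
$$N(\Lambda)=\int_{\mathbb R}\frac{d\xi}m\le C\,\frac{\ln(2+|\Lambda|)}{(1+|\Lambda|)^{1/2}}.$$
The Schwarz inequality gives $\|w\|_{X^*}\le N^{1/2}\|w\|_\infty$ and $\int|u|\,d\xi\le N^{1/2}\|u\|_X$. Applying (A1) to the two equations (A4) in turn proves (a).

### 2. Velocity

For $w\in H_0^2$ let $n(w)=\|\Delta w\|$ and $\mathcal E=\|w'\|^2+k^2\|w\|^2$. The Poincaré inequality gives $n^2\ge(\pi^2+k^2)\mathcal E$ and $\mathcal E\ge(\pi^2+k^2)\|w\|^2$. Integration by parts yields
$$\langle\mathcal O_\mu w,w\rangle=n^2+\mu\mathcal E+T,$$
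$$T=-6ikRe\int\left[z^2(|w'|^2+k^2|w|^2)+2zw'\bar w+2|w|^2\right]dz .$$
Here $|\Re T|\le3Re\,\mathcal E$ and $|T|\le Ck\,Re\,\mathcal E$. The first bound shows that $Re_{TS}\ge\pi^2/3$.

For $k^2\ge6Re_0$ we obtain $\Re\langle\mathcal O_\mu w,w\rangle\ge n^2/2$.

For smaller $k$ and large $|\mu|$ with $\Re\mu\ge0$, the bound $|n^2+\mu\mathcal E|\ge(n^2+|\mu|\mathcal E)/\sqrt2$ absorbs $T$. It gives $|\langle\mathcal O_\mu w,w\rangle|\ge n^2/2$.

The remaining values of $(k,\mu,Re)$, including $k=0$, form a compact set. On it $\mathcal O_\mu:H_0^2\to H^{-2}$ is a continuous family of Fredholm operators of index zero. These operators are injective, for $k>0$ because $Re_0<Re_{TS}$, and for $k=0$ because $T=0$. Their inverses are thus uniformly bounded.

In all cases $\mathcal O_\mu w=f$ implies
$$n(w)\le C\sup_v\frac{|\langle f,v\rangle|}{n(v)} .$$
We also have $\|v\|_\infty^2\le2\|v\|\|v'\|\le C(1+k)^{-3}n(v)^2$. Using this for both $v$ and $w$ proves (b).

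### 3. Long waves

This step is an estimate of Taylor dispersion [12]. Let $\kappa=6kPe\le\epsilon_0^{-4}$, so that $k$ is bounded. We work in the variable $z$.

The real part of the energy identity for (2.1b) gives $\|\theta\|_{H^1}\le CRa\|w\|$. The weak form of (2.1c) is then
$$\int Lc'\bar v'+(\Re s+Lk^2+iW)c\bar v=f(v),\qquad|f(v)|\le S\|v\|_{H^1},$$
with $W=\Im s+kU$ and $S=CRa\|w\|$. Put $W_m=\max|W|$. Then $W_m\ge\kappa/8$ and $|W'|\le8W_m$.

The real part with $v=c$ and the imaginary part with $v=Wc/W_m$ give
$$L\|c'\|^2\le S\|c\|_{H^1},\qquad W_m^{-1}\|Wc\|^2\le CS\|c\|_{H^1}+8\|c'\|\|c\| .$$

Since $W$ is a quadratic polynomial, $\|W\|\ge W_m/C$. Splitting $c$ into its mean and the remainder therefore gives
$$\|c\|^2\le C\|c'\|^2+CW_m^{-2}\|Wc\|^2 .$$
These three inequalities imply $\|c\|_{H^1}\le C\kappa^{-2}S$. Finally (b) yields
$$\|w\|_\infty\le Ck^2\kappa^{-2}Ra\|w\|_\infty\le CRa\,Pe^{-2}\|w\|_\infty .$$
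If $w=0$, the same estimates give $\theta=c=0$. This proves (c).

### 4. Convergence

Let $(k,\Lambda)$ range over a compact set with $k>0$, and let $\|w\|_{H^2}\le1$. Put $Y=1-4\epsilon^2\xi^2$ on $J$ and $Y=0$ outside. We insert the pair $w(0)Y(\Theta,H)$ into (A4).

For every $v\in X$, the function $Yv$ is an admissible test function for the whole-line equations. The pair therefore satisfies (A4) with source $w(0)Y$, up to terms that contain $Y'=O(\epsilon)$ or $\delta=O(\epsilon^2)$. These terms are $O(\epsilon)$ in $X^*$.

The error in the source is $O(\epsilon|\xi|)$, so
$$\|w-w(0)Y\|_{X^*}^2\le C\epsilon^2\int_J\frac{\xi^2}m\,d\xi\le C\epsilon .$$
By (A1), $(\vartheta,\eta)$ differs from $w(0)Y(\Theta,H)$ by $O(\epsilon^{1/2})$ in $X$, and hence in $L^1$.

Take $v\in H_0^2$ of unit norm. Then $|Y\bar v(\epsilon\xi)-\bar v(0)|\le C\min(1,\epsilon|\xi|)$, and $\int_{\mathbb R}\min(1,\epsilon^2\xi^2)\,m^{-1}d\xi=O(\epsilon)$. The Schwarz inequality gives
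$$\frac1{Ra\,\epsilon^3}\int(\theta+c)\bar v\,dz=F(\Lambda)\,w(0)\,\bar v(0)+O(\epsilon^{1/2}).$$
Since $\mu=O(Pe^{-1/2})$, we also have $\mathcal O_\mu^{-1}-\mathcal O_0^{-1}=O(Pe^{-1/2})$. All forms depend analytically on $\Lambda$, and (d) follows.

## APPENDIX B: THE FUNCTION $\Phi$

### 1. Representation

Write $\Phi=\pi e^{3\pi i/8}\zeta^{-1/2}r(\zeta)$, where
$$r(\zeta)=\Big(\frac\zeta4\Big)^{1/2}\,\frac{\Gamma(\frac{1+\zeta}4)}{\Gamma(\frac{3+\zeta}4)} .$$
For $\Im\zeta>0$ the reflection formula gives $r(\zeta)/r(-\zeta)=(1+q)/(1-q)$, with $q=ie^{i\pi\zeta/2}$. In particular, $\arg r(iu)=\arctan e^{-\pi u/2}$ for $u>0$.

The function $\ln r$ is analytic in $\Re\zeta>0$, vanishes at infinity, and is only logarithmically singular at $0$. Cauchy's formula in the variable $\zeta^2$ gives
$$\ln r(\zeta)=-\frac2\pi\int_0^\infty\frac{u\arctan e^{-\pi u/2}}{u^2+\zeta^2}\,du\qquad(\Re\zeta>0).\tag{B1}$$
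Expanding the arctangent, we find that $\frac2\pi\int_0^\infty u^{j}\arctan e^{-\pi u/2}du$ equals $\frac14$, $\frac58$, and $\frac{61}{12}$ for $j=1,3,5$.

With $\Omega>0$ and $t=\pi\Omega/(2\sqrt2)$ it follows that
$$\Phi(-i\Omega)=i\pi\Omega^{-1/2}e^{-\alpha-i\beta},\qquad h(\Omega)=e^{-\alpha-i\beta}\,\frac{\sinh t+i\cos t}{\cosh t-\sin t},\tag{B2}$$
$$\alpha+i\beta=\frac2\pi\int_0^\infty\frac{u^3+iu}{1+u^4}\arctan e^{-\sqrt2tu}\,du .\tag{B3}$$
The fraction in (B2) is $(1+q)/(1-q)$ with $|q|=e^{-t}$. Its modulus $Q$ lies between $\tanh(t/2)$ and $\coth(t/2)$.

By (B3), $\alpha$ and $\beta$ are positive and strictly decreasing, and $\beta(0)=\pi/8$. By (B1), $\Omega^2\beta$ increases, and
$$|\alpha+i\beta|\le\frac1{4\Omega^2},\qquad|\Omega(\alpha+i\beta)'|\le\frac1{2\Omega^2},\qquad\Omega^2\beta\ge\frac14-\frac{61}{12\Omega^4}.\tag{B4}$$
Differentiating (B3) and using $\cosh x\ge\max(1,\sqrt2x)$ for the second bound gives
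$$0\le-\Omega\alpha'\le\frac12,\qquad0\le-\frac{d\beta}{dt}\le\min\Big(\frac12,\frac1{4\sqrt2\,t}\Big).\tag{B5}$$

For $\Lambda=i\Omega$ with $|\Omega|\le\sqrt2$, two steps of the Gamma recurrence and (B1) yield
$$\Phi=\frac{\pi e^{3\pi i/8}(3+\zeta)(7+\zeta)}{(1+\zeta)(5+\zeta)(8+\zeta)^{1/2}}\exp\Big[-\frac1{4(8+\zeta)^2}+e_0\Big],\tag{B6}$$
with $|e_0|\le5/(8|8+\zeta|^4)<3\times10^{-4}$.

### 2. Properties

**(i)** *The phase $\varphi$ decreases strictly on $[0,\sqrt2]$, starting from $3\pi/8$. On $[1,\sqrt2]$ one has $\varphi'\le-0.26$.*

We have $\varphi=\arctan(\cos t/\sinh t)-\beta$. For $0\le t\le\pi/2$,
$$-\frac d{dt}\arctan\frac{\cos t}{\sinh t}=\frac{\sin t\sinh t+\cos t\cosh t}{\sin^2t\sinh^2t+\cos^2t\cosh^2t}\ge\frac1{\cosh t}.$$
Both claims follow from (B5), with its first bound for $t\le1$ and its second for $t\ge1$.

**(ii)** *Evaluating (B6) gives*
$$\varphi(1)=0.200,\qquad\varphi(\sqrt2)=-\beta(\sqrt2)=-0.08,\qquad\Omega_*=1.258,\qquad h(\Omega_*)=1.565,$$
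$$\Phi(0)=4.65\,e^{3\pi i/8},\qquad\Re\Phi(-0.2i)=1.22 .$$

**(iii)** *On $[1,\sqrt2]$ one has $|h|\ge1.18$, and the logarithmic derivatives of $|h|$ and $|\Phi(i\Omega)|$ have modulus at most $1.61$.*

Here $Q^2=(\cosh t+\sin t)/(\cosh t-\sin t)$ decreases, so $Q\ge1.52$. Also $e^{-\alpha}\ge e^{-1/4}$. Furthermore,
$$\Big|\frac{d\ln Q}{dt}\Big|\le\frac{\sqrt2}{(\sinh^2t+\cos^2t)^{1/2}}<0.995 .$$
By (B5), the remaining factors contribute at most $1/2$ to either logarithmic derivative.

**(iv)** *For $\Omega\ge\sqrt2$ one has $\Im h\le-0.01/\Omega^2$.*

Up to $\Omega=3\sqrt2$ we have $\cos t\le0$, so $\Omega^2\varphi\le-2\beta(\sqrt2)<-0.15$. Beyond this point put $t=3\pi/2+x$. Then (B4) gives $\Omega^2\beta>0.234$, while
$$\Omega^2\arctan\frac{\cos t}{\sinh t}\le18\,e^{4x/(3\pi)}\times2.001\,e^{-3\pi/2}\,xe^{-x}<0.208 .$$
Thus $\varphi<-0.02/\Omega^2$ throughout. The claim follows from $|\varphi|\le0.56$ and $|h|\ge e^{-1/8}\tanh(\pi/4)>0.57$.

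**(v)** *For $\Omega\ge10$ one has $|h-1|\le0.26/\Omega^2$ and $|\Omega h'|\le0.6/\Omega^2$.*

This follows from $\ln h=-\alpha-i\beta+2\,\mathrm{artanh}\,q$, the bounds (B4), and $|q|=e^{-t}$ with $t>11.1$.

**(vi)** *One has $\Im\Phi(i\Omega)\ge0.9$ on $[0,1]$, and $\Im\Phi(i\Omega)\ge-1.35$ for all $\Omega\ge0$.*

On $[0,1]$ we have $|3+\zeta|\ge3|1+\zeta|$, $5|7+\zeta|\ge7|5+\zeta|$, and $|8+\zeta|\le8$. Hence (B6) gives $|\Phi|\ge4.6$, and (i) and (ii) give $\sin\varphi\ge0.198$.

Negative values occur only for $\Omega>\Omega_*>1.25$. There (B2) gives
$$-\Im\Phi\le\frac\pi{\sqrt{1.25}}\Big[\beta\coth\frac t2+\frac{\max(0,t-\pi/2)}{\cosh t-1}\Big]\le2.81\,(0.27+0.21)<1.35 .$$

**(vii)** *The real and imaginary parts of $\Phi(-i\Omega)$ are positive and strictly decreasing. The product $\Omega^{1/2}\Im\Phi(-i\Omega)$ increases strictly to $\pi$.*

By (B2), the real part is $|\Phi|\sin\beta$, and $|\Phi|$ does not increase by (B5). The product equals $\pi e^{-\alpha}\cos\beta$. Finally, the series in (3.4) gives
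$$-\frac d{d\Omega}\Phi(-i\Omega)=2\sqrt\pi\,e^{i\pi/8}\sum_{n\ge0}\frac{c_n}{(4n+1+\Omega e^{-i\pi/4})^2}.$$
Including the prefactor, each term has its phase in $[\pi/8,5\pi/8)$. The imaginary part of the sum is therefore positive.
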